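\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\Gamma}
\newcommand{\lon}{\longrightarrow}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GRav}{\mathcal{GR}av}
\newcommand{\gr}{\mathrm{gr}^W}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Odd graph complex and moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM_g^{ct}$ be the moduli space of genus $g$ curves of compact type. We prove that the degree $k$ cohomology of the one-particle irreducible version of M.~Kontsevich's {\it odd}\, graph complex, in all loop orders $2\leq h\leq g/2$, is a direct summand of $\gr H_c^{2g+k}(\cM_g^{ct};\Q)$. This is an odd counterpart of the theorem of Chan, Galatius and Payne. More generally, this graph complex twisted by any algebraic representation of $GL_h$ occurs in the untwisted cohomology of $\cM_g^{ct}$ for all large $g$.

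The trivalent part of the odd graph cohomology occurs already for smooth curves. Every Vassiliev weight system gives a non-zero top weight class on some $\cM_{g,n}$, and every primitive weight system for homology $3$-spheres gives non-zero classes on some $\cM_g$. Of the two conjectures of S.~Merkulov on the deformation complex of the gravity properad, we disprove the first and prove the second in the trivalent degree, in every genus $g\geq 2$.

\smallskip
\noindent{\sc Mathematics Subject Classifications} (2020). 14H10, 18G85, 18M85, 57K16.

\noindent{\sc Key words}. Moduli spaces of curves, graph complexes, Hodge integrals, Jacobi diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Let $\cM_g$ be the moduli space of smooth curves of genus $g\geq 2$, and let $\cM_g^{ct}\subset\bM_g$ be the space of stable curves of compact type, that is, of those whose nodes are all separating. Let $\GC_d$ be M.~Kontsevich's complex of connected, at least trivalent graphs \cite{Ko1}, with the vertex splitting differential. Up to degree shifts there are two such complexes, the even one $\GC_2$ and the odd one $\GC_1$. A subscript on their cohomology indicates the loop order. M.~Chan, S.~Galatius and S.~Payne \cite{CGP1} proved that
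\begin{equation}\label{CGP}
H^k(\GC_2)_g\simeq W_0H_c^{2g+k}(\cM_g).
\end{equation}

The odd complex is the one whose trivalent cohomology governs finite type invariants of $3$-manifolds. S.~Merkulov \cite{Me} proposed that it also lives in the cohomology of moduli spaces of curves. He assembled the groups $H_c^\bullet(\cM_{g,m+n})$ into the gravity properad $\GRav$ and associated a deformation complex to it. He conjectured that the cohomology of this complex
\begin{itemize}
\item[(a)] equals $\prod_g H_c^\bullet(\cM_g)$, and
\item[(b)] contains the odd graph cohomology.
\end{itemize}
His evidence for (b) is in loop order one.

\smallskip

Our main result places odd graph cohomology of every loop order and every degree in the cohomology of unpointed curves, with constant coefficients. Graphs having a separating edge (a {\it bridge}) span a subcomplex of $\GC_1$. The quotient $\GC_1^{1PI}$ is the one-particle irreducible complex of J.~Conant and K.~Vogtmann \cite{CV1}. A graph with $k+1$ vertices has degree $k$ in it. For a representation $V$ of $GL_h$ we write $\GC_1^{1PI}(V)$ for its loop order $h$ part twisted by $V$ (see \S\ref{coeff}).

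\medskip

{\sc Theorem A}. {\it {\rm (i)} For all $g$ and $k$ there is a canonical injection
$$
\bigoplus_{2\leq h\leq g/2}H^k(\GC_1^{1PI})_h\lon \gr H_c^{2g+k}(\cM_g^{ct}),
$$
which sends the summand of loop order $h$ to weight $2(g-h)$.

{\rm (ii)} Let $H$ be the standard representation of $GL_h$, $h\geq 2$. For $n\geq 0$ and $g\geq 2h+n(n+3)/2$ there is an injection
$$
H^k\big(\GC_1^{1PI}(H^{\ot n})\big)\lon \gr_{2(g-h)+2n(n+1)}H_c^{2g+k+n(2n+3)}(\cM_g^{ct}).
$$}

\smallskip

Thus the full odd graph cohomology maps to $\gr H_c^\bullet(\cM_g^{ct})$ with the same degree shift as in (\ref{CGP}). The kernel consists exactly of the classes representable by graphs with a bridge. Every irreducible algebraic representation of $GL_h$ becomes a summand of some $H^{\ot n}$ on restriction to $GL_h(\Z)$. So part (ii) covers all algebraic twists of the one-particle irreducible complexes of both parities.

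The proof is explicit. We obtain cycles by attaching elliptic tails to the edges of a graph which lie outside a spanning tree. We detect them with the top Chern class of the Hodge bundle.

\smallskip

Next we turn to smooth curves. Let $J^{odd}_g(n)$ be the space of connected Jacobi diagrams with $g$ loops and $n$ labelled legs, modulo the AS and IHX relations. The space $J^{odd}_g(0)$ is the trivalent part of $H^\bullet(\GC_1)_g$. The weight systems of primitive finite type invariants of knots, string links and homology $3$-spheres are linear functionals on these spaces \cite{BN,Ko2,Le}. Let $S_r$ be the space of cusp forms of weight $r$ for $SL_2(\Z)$.

\medskip

{\sc Theorem B}. {\it {\rm (i)} For $g\geq 1$ and $2g-2+n>0$ there is a canonical surjection
$$
W_0H_c^{4g-3+n}(\cM_{g,n+g})\lon J^{odd}_g(n),
$$
invariant under permutations of the last $g$ marked points.

{\rm (ii)} Let $h\geq 2$, $t\geq 0$, $k=h+3t$ and $g=2h+2t$. There is a surjection
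$$
\gr_k H_c^{3g-3}(\cM_g;\C)\lon J^{odd}_h(0)\ot S_{k+1}.
$$}

\smallskip

For each $h$ one can choose $t$ with $S_{k+1}\neq 0$. By Poincar\'e duality, weight systems therefore embed in the weight graded cohomology of mapping class groups. The class given by (i) takes the values of the weight system on explicit tori of Dehn twists.

\medskip

{\sc Theorem C}. {\it Let $g\geq 2$. The genus $g$ part of the cohomology of Merkulov's complex is infinite-dimensional, so conjecture {\rm (a)} is false. It has $J^{odd}_g(0)$ as a subquotient in the degree predicted by {\rm \cite{Me}}, so conjecture {\rm (b)} holds for trivalent graphs.}

\medskip

We do not prove conjecture (b) in the remaining degrees. For those we need the curves of compact type of Theorem A.

\smallskip

The closest earlier results concern even graph complexes. Weight zero is treated in \cite{CGP1,CGP2}, and weights $2$ and $11$ by S.~Payne and T.~Willwacher \cite{PW1,PW2}. Low weights for $\cM_{g,n}^{ct}$ are studied by A.~Bradford \cite{Br}. By contrast, the weights in Theorem A are at least $g$. N.~Kawazumi and S.~Morita \cite{KM} describe {\it stable}\, classes by trivalent graphs, under a relation different from IHX.

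We borrow three ideas. Graph complexes with Hochschild coefficients, and their splitting, are due to V.~Turchin and T.~Willwacher \cite{TW}. The determinant in Proposition \ref{parity} is a graded piece of their Hodge filtration. Sums over spanning trees were used to change the parity of a graph complex by M.~\v Zivkovi\'c \cite{Zi}. Closing the legs of a graph at a vertex decorated by a cusp form comes from \cite{PW2}.

\subsection{Notation}
Coefficients are rational unless stated otherwise, and moduli spaces are stacks. Graphs are connected unless stated otherwise. The set of internal edges of $\Ga$ is $E(\Ga)$, and $\det E(\Ga)$ is the top exterior power of its linear span. An edge with coinciding ends is a {\it tadpole}. On $\bM_{g,n}$ we use the top Hodge class $\lambda_g$ (with $\lambda_0=1$) and the Arbarello--Cornalba classes $\kappa_j$.

\section{\bf Graph complexes with coefficients (after V.~Turchin and T.~Willwacher \cite{TW})}

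\subsection{Coefficient systems}\label{coeff}
In this section and the next we work with chain complexes. Fix $h\geq 2$. Consider the category of bridgeless, at least trivalent graphs of loop order $h$, with tadpoles allowed. Its morphisms are generated by isomorphisms and by contractions of non-tadpole edges. A {\it coefficient system}\, is a functor $F$ from this category to chain complexes. Put
$$
\sG_h(F):=\bigoplus_{[\Ga]}\big(\det E(\Ga)\ot F(\Ga)\big)_{\Aut\Ga}.
$$
Each edge has degree one. The differential is the internal differential of $F$ plus the sum of the contractions of non-tadpole edges.

The filtration by the number of edges is finite. Hence a map $F\to F'$ which is a quasi-isomorphism on every graph induces a quasi-isomorphism $\sG_h(F)\to\sG_h(F')$.

The functor $H:\Ga\mapsto H_1(\Ga)$ turns every representation $V$ of $GL_h$ into a coefficient system. An odd orientation of $\Ga$ is the same as an orientation of $\det E(\Ga)\ot\wedge^hH_1(\Ga)$ \cite{CV2}. So the loop order $h$ part of $\GC_1^{1PI}$ is dual to $\sG_h(\wedge^hH)$, and we define $\GC_1^{1PI}(V)$ as the dual of $\sG_h(\wedge^hH\ot V)$. In these duals a graph with $e$ edges has degree $k=e-h$.

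\subsection{Hochschild coefficients}\label{hoch}
Let $B=\Sym(U)$ be a polynomial algebra in degree zero, with augmentation ideal $\bar B$. The Hochschild--Pirashvili complex of a graph is
$$
\CH(\Ga;B):=\bigotimes_{\text{vertices}}B\ \ot\bigotimes_{\text{edges}}\Big(\bigoplus_{r\geq 0}\bar B^{\ot r}\Big).
$$
A tensor in $\bar B^{\ot r}$ stands for $r$ labelled points inside an edge. It has degree $r$ and carries an orientation of the simplex of positions of these points. The differential is the cellular boundary, under which colliding points multiply their labels. Contracting an edge multiplies the labels of its ends if the edge has no interior points, and gives zero otherwise.

Superposition of configurations (the shuffle product) makes $\CH(\Ga;B)$ into a dg commutative algebra, naturally in $\Ga$ and in the augmented algebra $B$. Its part linear in $U$ is $C_\bullet(\Ga)\ot U$, where $C_\bullet$ denotes cellular chains.

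We may regard the interior points as bivalent vertices. Then $\sG_h(\CH(-;B))$ is spanned by bridgeless graphs of loop order $h$ with all vertices labelled by $B$, the bivalent ones by $\bar B$. These graphs are oriented by an ordering of their edges. The differential contracts non-tadpole edges and multiplies labels.

The $0$-chain
$$
K_\Ga:=\frac{1}{2h-2}\sum_v(\mathrm{val}(v)-2)\,v
$$
has total mass one, and it is preserved by isomorphisms and contractions. Put
$$
\Omega(\Ga;B):=B\ot\wedge^\bullet(H_1(\Ga)\ot U),
$$
with zero differential. The assignments $u\mapsto K_\Ga\ot u$ and $H_1(\Ga)\ot U\subset C_1(\Ga)\ot U$ extend to a map of dg algebras
$$
\iota_B:\Omega(\Ga;B)\lon \CH(\Ga;B),
$$
which is natural in $\Ga$.

\subsubsection{\bf Lemma}\label{HKR}
{\it The map $\iota_B$ is a quasi-isomorphism. A morphism of augmented polynomial algebras $f:B\to B'$ induces on homology the map $\Omega(\Ga;B)\to\Omega(\Ga;B')$ given by $f$ on $B$ and by $\mathrm{Id}\ot df$ on $H_1(\Ga)\ot U$.}

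\begin{proof}
Let $R$ be the tensor product of the vertex copies of $B$. Then $\CH(\Ga;B)$ is a tensor product over $R$ of complexes of free $R$-modules, one for each edge. The factor of a non-tadpole edge is the normalized bar resolution of the quotient of $R$ which identifies its two ends. So contracting such an edge is a quasi-isomorphism, and we may assume that $\Ga$ has one vertex.

In that case $\CH(\Ga;B)$ is the tensor product over $B$ of $h$ normalized Hochschild complexes of $B$. By the Hochschild--Kostant--Rosenberg theorem \cite[\S 3.2]{Lo}, the homology of each of them is the free $B$-module of differential forms, naturally in $B$. The form $du$ is represented by a single interior point labelled $u$. Both claims follow from the K\"unneth formula.
\end{proof}

\subsubsection{\bf Proposition}\label{split}
{\it Let $f:B\to B'$ be a morphism of augmented polynomial algebras, in the same finite number of variables, with non-zero Jacobian determinant. Then
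$$
f_*\iota_B:\sG_h(\Omega(-;B))\lon \sG_h(\CH(-;B'))
$$
is injective on homology.}

\begin{proof}
The map $f$ is injective, and $df$ is invertible over the fraction field of $B'$. Hence the map $\Omega(\Ga;B)\to\Omega(\Ga;B')$ of Lemma \ref{HKR} is injective. It is a map of sums of algebraic representations of $GL(H_1(\Ga))$, so its image has a graded equivariant complement $Q$. This complement is a coefficient system. By Lemma \ref{HKR} the natural map
$$
(f_*\iota_B,\ \iota_{B'}|_Q):\ \Omega(-;B)\oplus Q\lon \CH(-;B')
$$
is a quasi-isomorphism on every graph. Now apply $\sG_h$.
\end{proof}

\section{\bf Odd graph complex and curves of compact type}

\subsection{Reminder on weight complexes (after \cite{De,GK})}\label{weight}
For a stable graph $\Ga$ put $\bM_\Ga:=\prod_v\bM_{g_v,\mathrm{val}(v)}$. Consider
$$
\sK_{e,w}(\cM_g):=\bigoplus_{[\Ga]}\big(\det E(\Ga)\ot H_w(\bM_\Ga)\big)_{\Aut\Ga},
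$$
where the sum runs over stable graphs of genus $g$ with $e$ edges. The differential contracts an edge, possibly a tadpole, and pushes the homology class forward along the gluing map. This complex is dual to a row of Deligne's weight spectral sequence, which degenerates at the second page. So its homology in bidegree $(e,w)$ is dual to $\gr_wH_c^{e+w}(\cM_g)$; see also \cite[\S 2]{PW1}.

The complement of $\cM_g^{ct}$ in $\bM_g$ is the normal crossings divisor of non-separating nodes. The corresponding weight complex is the subcomplex $\sK(\cM_g^{ct})\subset\sK(\cM_g)$ spanned by bridgeless stable graphs. Thus
\begin{equation}\label{ct}
H_{e,w}\big(\sK(\cM_g^{ct})\big)\simeq\big(\gr_wH_c^{e+w}(\cM_g^{ct})\big)^*.
\end{equation}

\subsection{From labelled graphs to algebraic cycles}\label{cycles}
Fix $n\geq 0$ and put $B=\Q[y_0,\ldots,y_n]$. The variable $y_c$ will stand for a varying tail of genus $c+1$.

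Consider a vertex of valence $r\geq 2$ labelled by a monomial $y_{c_1}\cdots y_{c_p}$, with $r+p\geq 3$. Choose a point of $\bM_{0,r+p}$. Assign to the vertex the pushforward of the fundamental class along the gluing map
$$
\{\text{point}\}\times\bM_{c_1+1,1}\times\cdots\times\bM_{c_p+1,1}\lon\bM_{\sum(c_i+1),\,r}.
$$
The space $\bM_{0,r+p}$ is connected. So this class does not depend on the chosen point and is $\bS_r$-invariant. For the same reason, gluing two such classes along one pair of marked points gives the class of the product of the two monomials.

We obtain a linear map
$$
\theta:\sG_h(\CH(-;B))\lon\bigoplus_g\sK(\cM_g^{ct})
$$
which commutes with the contraction of non-tadpole edges. It is not a chain map, because the target also contracts tadpoles. However,
\begin{equation}\label{theta}
d\,\theta(z)=\theta(dz)\quad\text{whenever $z$ is a combination of graphs without tadpoles.}
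\end{equation}
Here graphs are taken with their bivalent vertices, so a subdivided tadpole is not a tadpole.

\subsection{From homology classes to labelled graphs}\label{cocycles}
Put $B'=\Q[x,s_1,\ldots,s_n]$. For $\alpha\in H_\bullet(\bM_{\gamma,r})$ define
$$
\rho(\alpha):=x^\gamma\int_\alpha\lambda_\gamma\,\exp\Big(\sum_{c=1}^ns_c\kappa_{2c}\Big)\in B'.
$$
Under a separating gluing map the top Hodge class pulls back to the product of the two top Hodge classes, and $\kappa_j$ pulls back to the sum of the two classes $\kappa_j$. Under a non-separating gluing map the top Hodge class pulls back to zero. So $\rho$ turns separating gluings into products and kills non-separating ones.

Apply $\rho$ at every vertex of a stable graph of loop order $h$, and send graphs of other loop orders to zero. A stable bivalent vertex has positive genus, so its label lies in $\bar B'$. By the previous paragraph we obtain a {\it chain}\, map
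$$
\rho:\sK(\cM_g^{ct})\lon\sG_h(\CH(-;B')).
$$

\subsubsection{\bf Lemma}\label{jac}
{\it One has $\rho\theta=f_*$ for a morphism of augmented algebras $f:B\to B'$ with non-zero Jacobian determinant.}

\begin{proof}
Since $\rho$ is multiplicative and sends a point of $\bM_{0,r}$ to $1$, we have $\rho\theta=f_*$ with $f(y_c)=\rho([\bM_{c+1,1}])$. In particular $f(y_0)=x/24$.

Let $c\geq 1$ and $\gamma=c+1$. As $\dim\bM_{\gamma,1}=\gamma+2c$, we get
$$
f(y_c)=x^{\gamma}\big(b_\gamma s_c+\text{a polynomial in }s_1,\ldots,s_{c-1}\big),
$$
where
$$
b_\gamma=\int_{\bM_{\gamma,1}}\!\!\lambda_\gamma\kappa_{2\gamma-2}
=\int_{\bM_{\gamma,2}}\!\!\lambda_\gamma\psi_2^{2\gamma-1}
=\int_{\bM_{\gamma,1}}\!\!\lambda_\gamma\psi_1^{2\gamma-2}
=\frac{2^{2\gamma-1}-1}{2^{2\gamma-1}}\,\frac{|B_{2\gamma}|}{(2\gamma)!}.
$$
The second equality comes from the definition of $\kappa$, and the third is the string equation. The last one, with $B_{2\gamma}$ the Bernoulli number, is due to C.~Faber and R.~Pandharipande \cite{FP}. Thus $b_\gamma\neq 0$, and the Jacobian matrix is triangular with non-zero diagonal.
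\end{proof}

\subsection{Proof of Theorem A from the Introduction}
Let $m:=g-2h-n(n+3)/2\geq 0$. Consider the direct summand
$$
F:=y_0^m\cdot\wedge^h(H\ot y_0)\cdot(H\ot y_1)\cdots(H\ot y_n)
$$
of the coefficient system $\Omega(-;B)$. It is a copy of $\wedge^hH\ot H^{\ot n}$ placed in degree $h+n$.

A generator of $\wedge^hH_1(\Ga;\Z)\subset\wedge^hC_1(\Ga)$ equals
\begin{equation}\label{trees}
\sum_{T}\ \pm\bigwedge_{e\notin T}e,
\end{equation}
where $T$ runs over the spanning trees of $\Ga$. No tadpole lies in a spanning tree. So in every term of $\iota_B(F(\Ga))$ each tadpole of $\Ga$ carries an interior point. By (\ref{theta}),
$$
\theta\iota_B:\sG_h(F)\lon\sK(\cM_g^{ct})
$$
is a chain map. It does land in genus $g$, because the loop order $h$ and the genera of the tails add up to $h+(h+m)+\sum_{c=1}^n(c+1)=g$.

By Lemma \ref{jac}, its composition with the chain map $\rho$ is $f_*\iota_B$. This is injective on homology by Proposition \ref{split}. Hence $\theta\iota_B$ is injective on homology, with a left inverse which factors through $\rho$.

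A graph with $e$ edges goes to stable graphs with $e+h+n$ edges. They are decorated by algebraic cycles of complex dimension
$$
h+m+\sum_{c=1}^n(3c+1)=g-h+n(n+1).
$$
Dualize the left inverse, use (\ref{ct}), and put $k=e-h$. This gives part (ii).

For $n=0$ the map $f$ is an isomorphism, so no complement has to be chosen and the left inverse is canonical. For fixed $g$, different loop orders give different weights. This proves part (i). \hfill$\square$

\subsection{Example}
The theta graph is a non-zero class in $H^1(\GC_1^{1PI})_2$. Formula (\ref{trees}) turns it into a theta graph with elliptic tails on two of its edges. It gives a non-zero class of weight $2g-4$ in $H_c^{2g+1}(\cM_g^{ct})$ for every $g\geq 4$. For smooth curves, the vanishing of $H_c^{2g+1}$ is a question of \cite{PW2}.

\section{\bf Jacobi diagrams and smooth curves}

\subsection{Even and odd trivalent graphs}\label{trivalent}
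Let $J^{even}_g(n)$ be spanned by trivalent graphs of loop order $g$ with $n$ labelled legs, oriented by $\det E(\Ga)$, modulo the IHX relations. There is one relation for each graph with a single $4$-valent vertex. It is the sum of the three splittings of this vertex, with the new edge ordered first.

A graph with a double edge is zero, by an odd symmetry. If $(g,n)\neq(1,1)$, a graph with a tadpole is zero too. Indeed, contract the edge leading to the tadpole; the other two splittings have a double edge. By \cite{CGP1,CGP2},
\begin{equation}\label{even}
J^{even}_g(n)\simeq W_0H_c^{3g-3+n}(\cM_{g,n}),\qquad (g,n)\neq(1,1).
\end{equation}
Under Poincar\'e duality a graph corresponds to the torus of Dehn twists along the dual pants decomposition \cite[\S 7]{CGP2}.

The space $J^{odd}_g(n)$ is defined in the same way, with $\det E(\Ga)\ot\wedge^gH^1(\Ga)$ in place of $\det E(\Ga)$. As the legs are ordered, this is equivalent to the usual orientation by cyclic orders at the vertices \cite{CV2}.

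We shall need the standard invariance property of trivalent graphs. Let $\Ga$ be an evenly oriented trivalent graph, possibly disconnected, with a vertex in each component. Let $j$ be either one of its legs or a new leg. For a leg $p\neq j$ let $\Ga_p$ be obtained by grafting the free end of $j$ onto $p$. The inner half of $p$ is ordered first. If $j$ becomes an internal edge, it is ordered second.

\subsubsection{\bf Lemma}\label{inv}
{\it One has $\sum_{p\neq j}\Ga_p=0$ modulo the IHX relations.}

\begin{proof}
Attach the free end of $j$ to a vertex $u$ of $\Ga$, take the IHX relation at $u$, and sum over all $u$. Each internal edge of $\Ga$ receives the graft twice, once from each end. These two terms differ by a transposition of edges and cancel. Each leg receives the graft once. If that leg is $j$ itself, the term has a tadpole on an internal edge and vanishes.
\end{proof}

\subsection{Change of parity}
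Let $\Ga$ be a trivalent graph of loop order $g$ with $n+g$ legs. Call the last $g$ legs {\it hairs}. Let $\Ga_0$ be the trivalent graph obtained by forgetting the hairs and stabilizing. Call $\Ga$ {\it good}\, if it is obtained from $\Ga_0$ by attaching one hair to each of $g$ distinct internal edges $e_1,\ldots,e_g$.

Suppose that $\Ga$ is good. Direct each $e_i$. Let $e_i'$ and $e_i''$ be its first and second halves, and let $e_i^*\in H^1(\Ga_0)$ be the class of its dual cochain. Identify $e_i'$ with $e_i$, and write the orientation of $\Ga$ as $e_1''\wedge\cdots\wedge e_g''\wedge o$ with $o\in\det E(\Ga_0)$. Put
$$
\Phi(\Ga):=\big(\Ga_0,\ o\ot e_1^*\wedge\cdots\wedge e_g^*\big).
$$
Reversing one $e_i$ changes the signs of both factors, and so does transposing two hairs. So $\Phi(\Ga)$ is well defined and symmetric in the hairs. If $\Ga$ is not good, put $\Phi(\Ga)=0$.

\subsubsection{\bf Proposition}\label{parity}
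{\it The map $\Phi$ induces a surjection $J^{even}_g(n+g)\to J^{odd}_g(n)$.}

\begin{proof}
Consider the IHX relation of a graph $\Ga'$ with a $4$-valent vertex. We may assume that one of its splittings $\Ga$ is good. There are two cases.

{\sc Case 1}: the contracted edge of $\Ga$ is a whole edge of $\Ga_0$. Then all three splittings are good, with hairs on corresponding edges. Contraction identifies their groups $H^1$ and their classes $e_i^*$. So the relation goes to a multiple of an odd IHX relation.

{\sc Case 2}: the contracted edge is a half of some $e_i$, say of $e_1$. Then in $\Ga'$ the first hair sits at a vertex $u$ of $\Ga_0$. The three splittings move it onto the three half-edges $a,b,c$ at $u$. Direct these away from $u$. In each splitting the new edge is then the first half of the subdivided edge, so the three signs agree. Up to a common sign the relation goes to
$$
\big(\Ga_0,\ o\ot(a^*+b^*+c^*)\wedge e_2^*\wedge\cdots\wedge e_g^*\big),
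$$
where the class of a leg is understood to be zero. This formula also accounts for the splittings which are not good. Indeed, these put the hair on a leg or on one of $e_2,\ldots,e_g$, and the corresponding term vanishes. Now $a^*+b^*+c^*$ is, up to sign, the coboundary of the vertex $u$. So it is zero in $H^1(\Ga_0)$.

Finally, given $\Ga_0$, put the hairs on the edges outside a spanning tree. The classes $e_i^*$ then form a basis of $H^1(\Ga_0;\Z)$, so the image of this graph is $\pm\Ga_0$.
\end{proof}

\subsection{Proof of Theorem B from the Introduction}
Part (i) follows from (\ref{even}) and Proposition \ref{parity}.

For part (ii) we use the following facts about genus one \cite[\S 2]{CLP}. The space $H^{k,0}(\bM_{1,k})$ is isomorphic to $S_{k+1}$, and $\bS_k$ acts on it by the sign. The space $H^{k,0}(\bM_{1,k+1})$ is spanned by the pullbacks $\pi_j^*\omega$ of these forms along the maps $\pi_j$ forgetting one point.

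We work in the part of Hodge type $(k,0)$ of the cochain complex dual to $\sK(\cM_g)\ot\C$. Its differential splits vertices and pulls back their decorations.

\smallskip

{\sc Step 1}: {\it cocycles}. Let $\Ga$ be an evenly oriented trivalent graph with $h$ loops and $h$ legs, and let $\omega\in H^{k,0}(\bM_{1,k})$. Take the disjoint union of $\Ga$ with $t$ tripods. Attach all $k$ legs to a new {\it special}\, vertex of genus one decorated by $\omega$. The legs become edges $\ell_1,\ldots,\ell_k$, which we order first.

Since $\omega$ is alternating, the resulting cochain $[\Ga,\omega]$ does not depend on the numbering of the legs. It has genus $1+h+(h-1)+2t=g$ and $3g-3-k$ edges. It is a cocycle, because trivalent rational vertices do not split and the top degree form $\omega$ restricts to zero on every divisor. So it defines a class in $\gr_kH_c^{3g-3}(\cM_g;\C)$.

\smallskip

{\sc Step 2}: {\it a functional}. Let $\Phi$ be the map of Proposition \ref{parity} in loop order $h$ with $n=0$. Define a map $\Psi$ from cochains to $J^{odd}_h(0)\ot S_{k+1}$ by
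$$
\Psi[\Ga,\omega]:=\Phi(\Ga)\ot\omega,
$$
and by zero on all other stable graphs. It is well defined because $\Phi$ is symmetric in the hairs. By Step 1 it is surjective on cocycles. It remains to show that it kills coboundaries.

The graphs on which $\Psi$ is non-zero have no tadpoles. Contracting one of their edges produces either a $4$-valent rational vertex or a special vertex of valence $k+1$. Only cochains on graphs of these two kinds matter. For the first kind the coboundary is an IHX relation. Such a relation preserves the loop order and the number of legs of each component away from the special vertex, so $\Psi$ kills it.

\smallskip

{\sc Step 3}: {\it a special vertex of valence $k+1$}. We may assume that the decoration is $\pi_j^*\omega$. Suppose that the special vertex has a tadpole not containing the half-edge $j$. Flipping it fixes the edges and changes the sign of $\pi_j^*\omega$, so the cochain is zero. Assume from now on that there is no such tadpole.

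The terms of the coboundary which $\Psi$ can see split off a trivalent rational vertex with two of the half-edges, say $p$ and $q$. If $j\notin\{p,q\}$, the corresponding divisor maps under $\pi_j$ into the boundary of $\bM_{1,k}$, so $\pi_j^*\omega$ restricts to zero on it. If $q=j$, the restriction is $\omega$, with the new edge in the place of $p$.

Exchange the new edge with $\ell_p$ in the ordering. This produces a sign independent of $p$. If $j$ does not lie on a tadpole, the sum of the terms is therefore the sum of Lemma \ref{inv}, with $j$ an existing leg.

If $j$ forms a tadpole with a half-edge $p_0$, the term $p=p_0$ has a tadpole and is killed by $\Psi$. The other terms form the sum of Lemma \ref{inv} with a new leg.

In both cases we have a combination of IHX relations, which $\Psi$ kills. \hfill$\square$

\section{\bf An application to the gravity properad}

\subsection{Reminder on the deformation complex (after \cite{Me})}
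The genus $g$ part of $\GRav(m,n)$ is $H_c^\bullet(\cM_{g,m+n}\times\R_+^m)$. Merkulov's complex is formed by skew-symmetrizing the $m$ outputs and symmetrizing the $n$ inputs. The sign coming from $\R_+^m$ cancels the sign of the skew-symmetrization. So the genus $g$ part of the complex is
$$
\mathsf D_g=\prod_{m\geq 1,\,n\geq 0}H_c^{\bullet-1}(\cM_{g,m+n})^{\bS_m\times\bS_n}.
$$

Composition with the point class of $\cM_{0,3}$, taken in arities $(1,2)$, $(2,1)$ and $(3,0)$, gives three operators $\delta'$, $\delta''$ and $\delta'''$. They change $(m,n)$ by $(0,1)$, $(1,0)$ and $(2,-1)$ respectively.

Each such composition sews a pair of pants onto the surface \cite[\S 4.2]{Me}. In the cell model used there, the nodes of a marked disc are placed on a boundary circle in all positions with the given cyclic order, so the sewing runs through all angles. Up to sign, this is the tube map of \cite{KSV} around the divisor of $\bM_{g,N+1}$ where two marked points collide. In compactly supported cohomology it is the connecting homomorphism
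\begin{equation}\label{tube}
H_c^i(\cM_{g,N})\lon H_c^{i+1}(\cM_{g,N+1}).
\end{equation}
This is a morphism of mixed Hodge structures. Under (\ref{even}) it attaches a tripod to a leg.

The proof below applies to every linear combination of $\delta'$, $\delta''$ and $\delta'''$ which squares to zero. In particular it does not depend on the normalization of the three classes.

\subsection{Proof of Theorem C from the Introduction}
Under Poincar\'e duality the differential raises the homological degree by one. For $g\geq 2$ one has $H_1(\cM_{g,N})=0$ for all $N$ \cite{Kor}. So the point class in $H_0(\cM_{g,1+n})$ is a cocycle. It is not a coboundary, for degree reasons. As $n$ is arbitrary, $H^\bullet(\mathsf D_g)$ is infinite-dimensional, whereas $H_c^\bullet(\cM_g)$ is finite-dimensional.

\smallskip

Now consider the subspace
$$
Z:=W_0H_c^{4g-3}(\cM_{g,g})^{\bS_g}\subset\mathsf D_g,
$$
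placed in arity $(g,0)$. On $Z$ the operator $\delta'$ grafts a new leg onto each of the $g$ legs in turn, so it vanishes by Lemma \ref{inv}. The operator $\delta''$ is proportional to the symmetrization of the same sum. The operator $\delta'''$ vanishes because there are no inputs. Hence $Z$ consists of cocycles.

Suppose that $z\in Z$ is a coboundary. Then $z$ lies in the sum of the images of the maps (\ref{tube}) with target $H_c^{4g-3}(\cM_{g,g})$. By strictness of the weight filtration, it is the image of classes of weight zero. By (\ref{even}) it is therefore a combination of graphs having two legs at one vertex. Such graphs are not good, so $\Phi(z)=0$.

Since $\Phi$ is symmetric in the hairs, it is surjective on $Z$. So the image of $Z$ in $H^{4g-2}(\mathsf D_g)$ surjects onto $J^{odd}_g(0)$.

It remains to compare degrees. Conjecture (b) concerns $\GC_{-1}$, shifted up by one degree \cite[\S 4.5]{Me}. A trivalent graph of loop order $g$ has degree $2(3g-3)-(2g-3)=4g-3$ in $\GC_{-1}$. So $4g-2$ is the predicted degree. \hfill$\square$

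\medskip

Two questions remain open. The first is whether every cocycle of $\GC_1$ made of graphs with a bridge is exact. If so, Theorem A(i) holds for $\GC_1$ itself. The second is whether the non-trivalent classes of Theorem A can also be realized on smooth curves, as conjecture (b) asks.

\end{document}
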